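\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}

\title{On the inverse problem for the Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that decides whether a given algebraic number is the Mahler measure of a non-reciprocal algebraic number. We also decide whether it is the Mahler measure of any algebraic number at all, provided that it lies outside an explicit exceptional set. This settles the algorithmic inverse problem for all totally real numbers, in particular for all quadratic ones, and for all numbers of degree $n$ whose norm is not an $n$-th power up to sign. The exceptional numbers remain open. Both algorithms rest on a computable bound for the degree that is needed to realize a given measure.
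\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\alpha\in\C$ be a non-zero algebraic number with minimal polynomial $a\prod_i(x-\alpha_i)\in\Z[x]$, where $a>0$. Its Mahler measure is $M(\alpha)=a\prod_i\max\{1,|\alpha_i|\}$, and $\alpha$ is called reciprocal if it is conjugate to $\alpha^{-1}$. We write $\cM$ for the set of all $M(\alpha)$ and $\cM_0$ for the set of all $M(\alpha)$ with $\alpha$ non-reciprocal. The inverse problem, which goes back to Boyd \cite{Boyd1}, asks which numbers belong to these sets. We study its algorithmic form: ``Given an algebraic number $\beta$, can one decide whether $\beta\in\cM$, or whether $\beta\in\cM_0$?'' The algebraic numbers of bounded degree and bounded measure can be listed, so the whole difficulty is to bound the degree of the simplest $\alpha$ with $M(\alpha)=\beta$.

Every element of $\cM$ is an algebraic integer that exceeds its other conjugates in absolute value. Boyd showed in \cite{Boyd2} that this condition is not sufficient, even for units. Dixon and Dubickas proved in \cite{DD} that a unit $\beta\in\cM$ is the measure of an element of the normal closure of $\Q(\beta)$, which decides the question for units. They also decided which numbers are measures of possibly reducible integer polynomials. Staines \cite{Staines} showed how to decide whether a unit is the measure of a reciprocal number.

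Non-units behave differently. Schinzel \cite{Schinzel04} showed that every real quadratic field contains elements of $\cM$ that are not the measure of any number in that field. He characterized the primitive quadratic integers in $\cM$, obtained partial results on their prime multiples, and asked whether $1+\sqrt{17}\in\cM$. This single instance stayed open for twenty years, until it was answered in the negative in \cite{Wang,Note}. To our knowledge, no general procedure was available even for quadratic $\beta$. We refer to \cite{Smyth08} for further background.

For non-reciprocal numbers, we solve the problem completely:

\begin{thm}[= Theorem \ref{thm:nonrec}]
There is an algorithm that decides, for every algebraic number $\beta$, whether $\beta\in\cM_0$.
\end{thm}

The result for $\cM$ requires a definition. We call an algebraic number $\beta$ \emph{exceptional} if it is not totally real and
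\[ \beta=m\,M(\gamma)^e \]
for integers $m\geq2$ and $e\geq1$ and a reciprocal element $\gamma$ of the normal closure of $\Q(\beta)$. One can decide whether $\beta$ is exceptional.

\begin{thm}[= Theorem \ref{thm:all}]
There is an algorithm that decides, for every non-exceptional algebraic number $\beta$, whether $\beta\in\cM$. It applies in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\beta$ is totally real,
\item $|N_{\Q(\beta)/\Q}(\beta)|$ is not the $[\Q(\beta):\Q]$-th power of an integer,
\item $\beta/m$ is not an algebraic integer for any integer $m\geq2$.
\end{enumerate}
\end{thm}

Case (iii) contains the units and is within reach of the earlier methods. The new cases are (i) and (ii). We do not settle the problem for exceptional $\beta$, such as twice a Salem number. There, one would have to control numbers that are conjugate to their inverses over every totally real field, and our method does not apply to them.

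Given a totally real number field $E$, we call a non-zero algebraic number $\alpha$ \emph{$E$-admissible} if $E\subset\Q(\alpha)$ and $\alpha$ is not conjugate to $\alpha^{-1}$ over $E$. Thus $\Q$-admissible means non-reciprocal. Both algorithms come from the following bound:

\begin{thm}[= Theorem \ref{thm:degree}]
Let $K\subset\C$ be a Galois number field, $E\subset K$ a totally real subfield, and $T$ a positive integer. One can compute $D_0$ such that, for every $E$-admissible $\alpha$ with $M(\alpha)\in K$ and $M(\alpha)\leq T$, there is an $E$-admissible $\alpha'$ of degree at most $D_0$ with $M(\alpha')=M(\alpha)$.
\end{thm}

The bound is far too large for practical use. Its proof has four steps.

First, if $M(\alpha)\in K$, then each factor of the minimal polynomial of $\alpha$ that is irreducible over $K$ has all its roots on one side of the unit circle or all of them on it. This observation underlies the work on units in \cite{Boyd2,DD}. We use it, together with the norm of $\alpha$ down to $\Q(\alpha)\cap K$, in the form given by Dill in Lemma 5.1 and Section 7 of \cite{Dill}.

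Second, we show in Section \ref{sec:short} that $\alpha$ is a root of a polynomial of bounded length. The use of square-summable Taylor coefficients goes back to Salem \cite{Salem}, Cantor \cite{Cantor}, and Smyth \cite{Smyth71}. We combine it with the entropy form of the box principle from discrepancy theory \cite{Spencer}.

Third, we deduce in Section \ref{sec:lift} that, apart from roots of unity, the conjugates of $\alpha$ over $E$ are the roots of $P(x^{n_1},\dots,x^{n_k})$ for one of finitely many $P$. We also show that the $n_i$ can be replaced by bounded integers without losing irreducibility. Here we follow Ljunggren \cite{Ljunggren} and Schinzel \cite{Schinzel69,Schinzel00}, and we use a theorem of Bombieri and Zannier.

Fourth, the replacement must not change the measure. Over a field with non-real places, Ljunggren's device does not lift the factorization of $P(x^{n_1},\dots,x^{n_k})$ to several variables. In Section \ref{sec:sides}, we show that at least the separation of the roots by the unit circle lifts. This is an effective substitute for an equidistribution theorem in the spirit of \cite{Yuan}.

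We now fix our notation. All number fields lie in $\C$, and $h$ is the absolute logarithmic Weil height. ``Polynomial'' means Laurent polynomial, and ``root'' means non-zero root. The units of $K[\bx^{\pm1}]=K[x_1^{\pm1},\dots,x_k^{\pm1}]$ are the $c\bx^{\bv}$ with $c\in K^*$. For a polynomial $P$, let $\supp P\subset\Z^k$ be its set of exponents, let $\|P\|_1$ and $\|P\|_2$ be the norms of its coefficient vector, and let $M(P)$ be the geometric mean of $|P|$ on the unit torus. We put $P^\vee(\bx)=P(\bx^{-1})$ and call $P$ reciprocal if $P^\vee$ is a unit multiple of $P$. A non-zero polynomial in one variable is a \emph{torsion polynomial} if all its roots are roots of unity. Torsion polynomials with real coefficients are reciprocal.

We give $\Z^k$ the maximum norm. For $\bn\in\Z^k$, we set
\[ P_\bn(x)=P(x^{n_1},\dots,x^{n_k}),\qquad \rho(\bn)=\min\{|\bv|;\ \bv\in\Z^k\setminus\{0\},\ \bv\cdot\bn=0\}, \]
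where $\min\emptyset=\infty$. We say that a statement holds for \emph{generic} $\bn$ if one can \emph{compute}, from data that do not involve $\bn$, a number $B$ such that it holds whenever $\rho(\bn)>B$. We freely use that factorizations and greatest common divisors over number fields are computable. The Gauss lemma refers to Lemma 1.6.3 in \cite{BG}.

\section{Some preliminary results}

We begin with the two theorems on lacunary polynomials that we quote from the literature. The first is due to Bombieri and Zannier (Appendix to \cite{Schinzel00}). For its effective form, see \cite{BMZ} and \cite{FGS}.

\begin{thm}\label{thm:BZ}
Let $F,G$ be coprime polynomials in $k$ variables with algebraic coefficients. For generic $\bn$, every $\xi\in\bar\Q^*$ with $F_\bn(\xi)=G_\bn(\xi)=0$ is a root of unity.
\end{thm}

It suffices to know this for rational coefficients, since the norms to $\Q$ of $F+t_1G$ and $F+t_2G$ are coprime for suitable integers $t_1,t_2$.

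The second is Lawton's limit theorem \cite{Lawton} with an effective error term. See Theorem A.1 in \cite{DH}, and also \cite{BGMP}.

\begin{thm}\label{thm:Lawton}
Let $Q\neq0$ be a polynomial in $k$ variables with algebraic coefficients and let $\epsilon>0$ be rational. For generic $\bn$, we have $|\log M(Q_\bn)-\log M(Q)|<\epsilon$.
\end{thm}

The next lemma is the only place where the field of definition of a measure enters (cf. Lemma 5.1 in \cite{Dill}).

\begin{lem}\label{lem:blocks}
Let $f\in\Z[x]$ be the minimal polynomial of $\alpha\neq0$ and let $K$ be a number field containing $M(\alpha)$. If $q$ is an irreducible factor of $f$ over $K$, then the roots of $q$ lie all inside, all on, or all outside the unit circle.
\end{lem}

\begin{proof}
Let $S$ be either the set of roots $\xi$ of $f$ with $|\xi|>1$ or the set of those with $|\xi|\geq1$. As $S$ is stable under complex conjugation, $M(\alpha)=\pm a\prod_{\xi\in S}\xi$. Any other set of $|S|$ roots has a product of strictly smaller absolute value. So both choices of $S$ are stable under $\Gal(\bar\Q/K)$.
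\end{proof}

\begin{lem}\label{lem:generic}
Let $P\neq0$ be a polynomial. For generic $\bn$, the map $\bv\mapsto\bv\cdot\bn$ is injective on $\supp P$, and $P_\bn$ is reciprocal only if $P$ is.
\end{lem}

\begin{proof}
Take $\rho(\bn)$ larger than twice the diameter of $\supp P$. Injectivity is clear. Suppose that $P_\bn$ is reciprocal, and let $\bv_0,\bv_1\in\supp P$ give its extreme exponents. Each $\bv\in\supp P$ is then matched with some $\bv'\in\supp P$ such that $(\bv+\bv'-\bv_0-\bv_1)\cdot\bn=0$ and the corresponding coefficients have a fixed ratio. It follows that $\bv+\bv'=\bv_0+\bv_1$, so $P$ is reciprocal.
\end{proof}

The following lemma is Ljunggren's device \cite{Ljunggren} over a totally real field.

\begin{lem}\label{lem:Ljunggren}
Let $E$ be a totally real number field. Let $0\neq U\in\cO_E[x^{\pm1}]$ satisfy $\|\sigma U\|_2\leq C$ for all embeddings $\sigma$ of $E$, and let $u$ divide $U$ in $E[x^{\pm1}]$. Then $W=Uu^\vee/u$ has at most $C^2$ terms, and its coefficients lie in a finite set that is computable from $E$ and $C$.
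\end{lem}

\begin{proof}
The coefficients of $W$ lie in $\cO_E$ by the Gauss lemma. Since $\sigma u$ is real, $|\sigma W|=|\sigma U|$ on the unit circle, so $\|\sigma W\|_2\leq C$. This bounds all conjugates of the coefficients. Moreover, each non-zero coefficient $c$ has $\sum_\sigma\sigma(c)^2\geq[E:\Q]$, which bounds their number.
\end{proof}

Finally, we need a version of Lenstra's gap principle \cite{Lenstra}. The \emph{width} of a non-zero polynomial in one variable is the difference between its largest and smallest exponents.

\begin{lem}\label{lem:gap}
Let $E$ be a number field and let $P\in\cO_E[\bx^{\pm1}]$ be irreducible over $E$. One can compute $C_0$ such that the following holds for generic $\bn$: If $P_\bn$ has width $d$, then every root $\xi$ of $P_\bn$ satisfies $h(\xi)\leq C_0/d$.
\end{lem}

\begin{proof}
We may assume that $\xi$ is not a root of unity. Let $t\geq2$ be the number of terms of $P$. Split $P=P'+P''$ into two non-empty subsums such that the exponents of $P'_\bn$ are at most $u$ and those of $P''_\bn$ are at least $u+g$, where $g\geq d/t$. As $P'_\bn$ has width less than $d$, the subsum $P'$ is coprime to $P$. There are only finitely many subsums, so Theorem \ref{thm:BZ} shows that
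\[ z=\xi^{-u}P'_\bn(\xi)=-\xi^{-u}P''_\bn(\xi)\neq0. \]
At every place $\nu$, one of these two expressions gives $|z|_\nu\leq c_\nu\min\{1,|\xi|_\nu\}^g$. Here $c_\nu=1$ if $\nu$ is finite, and $c_\nu=c:=\max_\sigma\|\sigma P\|_1$ otherwise. The product formula yields $gh(\xi)\leq\log c$.
\end{proof}

\section{Multiples of bounded length}\label{sec:short}

The goal of this section is Theorem \ref{thm:short}. It rests on a form of Siegel's lemma for square-summable sequences, which we identify with formal Laurent series.

\begin{lem}\label{lem:Siegel}
Let $\epsilon\in(0,1)$ be rational. One can compute $C$ such that, for all real sequences $b_1,b_2\in\ell^2(\Z)$ of norm at most $1$, there are $U_1,U_2\in\Z[x^{\pm1}]$, not both zero, with $\|U_1\|_1,\|U_2\|_1\leq C$ and
\[ \|U_1b_1+U_2b_2\|_\infty\leq\epsilon. \]
\end{lem}

\begin{proof}
Let $X$ be an integer-valued random variable with $\mu=\EE|X|$. Comparing its law with the one proportional to $(\mu/(1+\mu))^{|j|}$, $j\in\Z$, gives the entropy bound $\Ent(X)\leq\log(1+2\mu)+\mu\log(1+1/\mu)$. Since $\log(1+y)\leq\min\{y,\sqrt y\}$, it follows that
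\begin{equation}\label{eq:entropy}
\Ent(X)\leq\min\{1+\log(1+2\mu),\ 3\sqrt\mu\}.
\end{equation}

Put $\delta=\epsilon/2$. Choose a positive integer $H$ with
\begin{equation}\label{eq:H}
\tfrac32\log(20H/\delta)+1<2\log(2H+1),
\end{equation}
and put $\eta=\delta/(5H)$.

For every set $S\subset\Z$ with at most $s$ elements, there is a non-empty set $\Phi\subset\Z$ with $|\Phi+S|\leq\frac32|\Phi|$ and $|\Phi|\leq N(s)$, where $N(s)$ is computable. Indeed, the $i$-fold sumset of $S\cup\{0\}$ has at most $(i+1)^s$ elements, so its size cannot grow by a factor $\frac32$ at every step.

Define $\lambda_0=1$ and
\[ \lambda_{j+1}=\min\Big\{\frac{\lambda_j}2,\ \frac{\delta}{4H\,N(\lceil2\lambda_j^{-2}\rceil)}\Big\}. \]
Write $b=(b_1,b_2)$, and let $|b(n)|$ be the Euclidean norm of $b(n)$. Since $\sum_n|b(n)|^2\leq2$, there is $j\leq2\eta^{-2}$ such that
\begin{equation}\label{eq:layer}
\sum_{\lambda_{j+1}<|b(n)|\leq\lambda_j}|b(n)|^2\leq\eta^2.
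\end{equation}
The set $S=\{n;\ |b(n)|>\lambda_j\}$ has at most $2\lambda_j^{-2}$ elements. Choose $\Phi$ for it as above and put $N=|\Phi|$. Let $b'$ be the finitely supported sequence obtained from $b$ by deleting the entries with $|b(n)|\leq\lambda_{j+1}$.

Now choose $U_1,U_2$ with support in $\Phi$ and with $2N$ independent coefficients that are uniformly distributed in $\{-H,\dots,H\}$. Let $Y_m$ be the $m$-th coefficient of $U_1b'_1+U_2b'_2$, and let $X_m$ be the integer nearest to $Y_m/\delta$, with a fixed rule for ties. Then
\[ |X_m|\leq\min\{2|Y_m|/\delta,\ (2|Y_m|/\delta)^4\}. \]
With $s_m^2=H^2\sum_{u\in\Phi}|b'(m-u)|^2$, we have $\EE Y_m^2\leq s_m^2\leq2H^2$ and $\EE Y_m^4\leq3s_m^4$. So \eqref{eq:entropy} gives both
\[ \Ent(X_m)\leq\log(20H/\delta)\quad\text{and}\quad\Ent(X_m)\leq21s_m^2/\delta^2. \]
We use the first bound for $m\in\Phi+S$ and the second one for all other $m$. By \eqref{eq:layer}, the sum of $s_m^2$ over $m\notin\Phi+S$ is at most $H^2\eta^2N$. Hence
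\[ \sum_m\Ent(X_m)\leq\tfrac32N\log(20H/\delta)+N<2N\log(2H+1) \]
by \eqref{eq:H}. The right-hand side is the entropy of $(U_1,U_2)$. By subadditivity, two distinct pairs must give the same sequence $(X_m)$.

Their difference, again denoted by $(U_1,U_2)$, has coefficients of absolute value at most $2H$ and satisfies $\|U_1b_1'+U_2b_2'\|_\infty\leq\delta$. The deleted entries contribute at most $4HN\lambda_{j+1}\leq\delta$ to each coefficient. Finally, $\|U_i\|_1\leq2HN$, and $N$ is bounded computably because $j\leq2\eta^{-2}$.
\end{proof}

\begin{thm}\label{thm:short}
Let $E$ be a totally real number field and $T$ a positive integer. One can compute $C$ such that every $E$-admissible $\alpha$ with $M(\alpha)\leq T$ is a root of some non-zero $U\in\Z[x^{\pm1}]$ with $\|U\|_1\leq C$.
\end{thm}

\begin{proof}
Let $f\in\Z[x]$ be the minimal polynomial of $\alpha$, with leading coefficient $a$, and let $p$ be its monic minimal polynomial over $E$. Since $E\subset\Q(\alpha)$, we have $f=a\prod_\sigma\sigma p$, where $\sigma$ runs over the $D=[E:\Q]$ embeddings of $E$. Put
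\[ g=f\sum_\sigma\frac{\sigma p^\vee}{\sigma p}. \]
By the Gauss lemma and Galois invariance, $g\in\Z[x^{\pm1}]$. Each $\sigma p$ is real, so $|g|\leq D|f|$ on the unit circle. Furthermore, $g(\alpha)=p(\alpha^{-1})\cdot(f/p)(\alpha)\neq0$. Thus $f$ and $g$ are coprime, and so $f$ has no root on the unit circle.

Let $\tilde f$ be obtained from $f$ by replacing $x-\xi$ with $1-\bar\xi x$ for every root $\xi$ inside the unit circle. Then $\tilde f$ is real, it does not vanish on the closed unit disk, $|\tilde f|=|f|$ on the unit circle, and $|\tilde f(0)|=M(\alpha)$. The Laurent expansions at $0$ of
\[ b_1=\frac{g}{D\tilde f}\quad\text{and}\quad b_2=\frac{f}{D\tilde f} \]
converge on the unit circle. By Parseval's identity, they have $\ell^2$-norm at most $1$.

Apply Lemma \ref{lem:Siegel} with $\epsilon=1/(2DT)$. If $U_1g+U_2f$ were non-zero, its lowest coefficient would be a non-zero integer. The lowest coefficient of $U_1b_1+U_2b_2$ would then have absolute value at least $1/(DT)$, which is impossible. So $U_1g+U_2f=0$. It follows that $U_1\neq0$ and $U_1(\alpha)=0$.
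\end{proof}

\section{Passing to several variables}\label{sec:lift}

Throughout this section, $E$ is a totally real number field. We first place all admissible numbers of bounded measure in finitely many families. Then we show how to move within a family.

\begin{lem}\label{lem:lift}
Let $T$ be a positive integer. Let $\psi$ be a computable integer-valued function on the irreducible non-reciprocal polynomials over $E$, in any number of variables. One can compute a finite set $\mathcal P$ of such polynomials with the following property: If $\alpha$ is $E$-admissible with $M(\alpha)\leq T$ and $p$ is its minimal polynomial over $E$, then there are $P\in\mathcal P$ and $\bn$ with $\rho(\bn)>\psi(P)$ such that $P_\bn$ is the product of $p$ and a torsion polynomial.
\end{lem}

\begin{proof}
Take $U$ from Theorem \ref{thm:short} and put $W=Up^\vee/p$. Replace each monomial of $U$ and of $W$ by a variable of its own. By Lemma \ref{lem:Ljunggren}, this gives a pair $(F,G)$ from a computable finite list and a vector $\bn$ such that
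\begin{equation}\label{eq:pair}
F_\bn\neq0\quad\text{and}\quad G_\bn\,p=F_\bn\,p^\vee.
\end{equation}
Note that \eqref{eq:pair} forces $\bn\neq0$, since $p^\vee/p$ is not constant.

We treat each pair as follows. Divide $F$ and $G$ by their greatest common divisor, which preserves \eqref{eq:pair}. Factor $F$ over $E$ and add its non-reciprocal irreducible factors to $\mathcal P$. Compute a number $B$ that exceeds the values of $\psi$ on these factors and the bound of Theorem \ref{thm:BZ} for $(F,G)$.

If $\rho(\bn)\leq B$, then $\bn$ lies in one of finitely many sublattices $\bv^\perp$ of rank $k-1$, where $k$ is the number of variables. Choosing a basis of this sublattice and making the corresponding monomial substitution, we obtain a pair in $k-1$ variables that satisfies \eqref{eq:pair}. We treat all non-zero pairs that can arise in this way in the same manner. Since $\rho(\bn)=\infty$ if $k=1$, this produces a computable finite tree of pairs, and each $\alpha$ reaches a pair with $\rho(\bn)>B$.

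For this pair, $F_\bn=pw$ and $G_\bn=p^\vee w$ for some $w$, because $p$ and $p^\vee$ are coprime. By Theorem \ref{thm:BZ}, $w$ is a torsion polynomial. Let $P$ be an irreducible factor of $F$ with $p\mid P_\bn$. Then $P_\bn/p$ is a torsion polynomial. Hence $P_\bn$ is not reciprocal, and so $P$ is not reciprocal and belongs to $\mathcal P$.
\end{proof}

We call $\bn$ \emph{good} for $P\in E[\bx^{\pm1}]$ if $P_\bn$ is the product of a torsion polynomial and a non-torsion polynomial that is irreducible over $E$. The next lemma is a variant of Schinzel's results on non-reciprocal factors in \cite{Schinzel69,Schinzel00}. We prove it in the form that we need.

\begin{lem}\label{lem:irreducible}
Let $P\in E[\bx^{\pm1}]$ be irreducible and non-reciprocal. One can compute a positive integer $\ell$ such that the following holds for generic $\bn$ and $\bn'$: If $\bn\equiv\bn'\bmod\ell$ and $\bn$ is good for $P$, then so is $\bn'$.
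\end{lem}

\begin{proof}
We may assume that $P$ has coefficients in $\cO_E$. Suppose that $\bn'$ is not good. By Lemma \ref{lem:generic}, $P_{\bn'}$ is not reciprocal, so it is not a torsion polynomial. Therefore $P_{\bn'}=u_1u_2$ with two non-torsion polynomials $u_1,u_2$ over $E$. By Theorem \ref{thm:BZ} for $(P,P^\vee)$, neither of them is reciprocal. So $W=u_1^\vee u_2$ is not a unit multiple of $P_{\bn'}$ or of $P^\vee_{\bn'}$, while
\[ WW^\vee=P_{\bn'}P_{\bn'}^\vee. \]

By Lemma \ref{lem:Ljunggren}, $W=\sum_{i=1}^tc_ix^{m_i}$ with $(c_1,\dots,c_t)$ in a computable finite list. Put $\tilde W=\sum_ic_iy_i$ with new variables $y_i$. We regard $P$ and $\tilde W$ as elements of the group algebra $E[\Z^k\oplus\Z^t]$. Let $\lambda:\Z^k\oplus\Z^t\to\Z$ be the linear form with coefficients $(\bn',m_1,\dots,m_t)$.

Consider the differences of elements of $\supp(\tilde W\tilde W^\vee)\cup\supp(PP^\vee)$ that lie in $\ker\lambda$. Let $\Lambda$ be the saturation of the group that they generate, and put $\Gamma=(\Z^k\oplus\Z^t)/\Lambda$. The group $\Lambda$ belongs to a computable finite list. The form $\lambda$ factors through $\Gamma$, and $\tilde W\tilde W^\vee=PP^\vee$ in $E[\Gamma]$. For generic $\bn'$, we have $\Lambda\cap\Z^k=\{0\}$, so $\Z^k$ embeds in $\Gamma$.

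If $P$ were irreducible in $E[\Gamma]$, unique factorization would make $\tilde W$ a unit multiple of $P$ or of $P^\vee$. Applying $\lambda$ would give a contradiction. So $P$ is reducible in $E[\Gamma]$. The saturation $\Gamma'$ of $\Z^k$ in $\Gamma$ is a direct summand, so $P=P'P''$ with non-units $P',P''\in E[\Gamma']$. We fix such a factorization for each $\Lambda$ in the list for which this situation occurs, and we let $\ell$ be the product of the corresponding indices $[\Gamma':\Z^k]$.

The form $\bv\mapsto\bv\cdot\bn'$ extends to an integer-valued form on $\Gamma'$, namely $\lambda$. Since $\bn\equiv\bn'\bmod\ell$, the form $\bv\mapsto\bv\cdot\bn$ extends as well. The ring $E[\Gamma']$ is free over $E[\Z^k]$, so $P$ and $P^\vee$ stay coprime in it. Hence $P'$ and $P''$ are not reciprocal. A relation for the extended form gives a relation for $\bn$ after multiplication by $\ell$, so Lemma \ref{lem:generic} applies to it. For generic $\bn$, the specializations of $P'$ and $P''$ are thus non-reciprocal, and therefore non-torsion. So $\bn$ is not good.
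\end{proof}

A polynomial in one variable will be called \emph{one-sided} if it has no root inside the unit circle or no root outside the unit circle. Roots on the circle are allowed.

\begin{lem}\label{lem:measure}
Let $Q\neq0$ be a polynomial in $k$ variables with algebraic coefficients. The following holds for generic $\bn$: If $Q_\bn$ is one-sided, then $M(Q_{\bn'})=M(Q_\bn)$ for every $\bn'$ that induces the same ordering of $\supp Q$ as $\bn$.
\end{lem}

\begin{proof}
After possibly replacing $\bn,\bn'$ by $-\bn,-\bn'$, we may assume that $Q_\bn$ has no root inside the unit circle. Let $\bv\in\supp Q$ minimize $\bv\cdot\bn$ and let $c$ be its coefficient. By Jensen's formula, $M(Q_\bn)=|c|$.

Let $\bm\in\Z^k$ be any vector for which $\bv$ is the unique minimizer. For $\theta$ in the unit torus, put $Q_{\theta,\bm}=Q(\theta_1x^{m_1},\dots,\theta_kx^{m_k})$. Then $M(Q_{\theta,\bm})\geq|c|$, with equality if and only if $Q_{\theta,\bm}$ has no root inside the unit circle. The function $\log M(Q_{\theta,\bm})$ is continuous in $\theta$, and its mean is $\log M(Q)$. So $M(Q)\geq|c|$, with equality if and only if no $Q_{\theta,\bm}$ has a root inside the unit circle.

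For each vertex $\bv$ of the Newton polytope of $Q$, we fix one such $\bm$. The last condition is a first-order statement about real numbers with algebraic parameters, so it is decidable by Tarski's theorem. If it fails, then $M(Q)>|c|$. Theorem \ref{thm:Lawton} then lets us compute a positive lower bound for the difference, and it shows that $M(Q_\bn)>|c|$ for generic $\bn$. This is a contradiction. Therefore $M(Q)=|c|$. Taking $\bm=\bn'$ and $\theta=(1,\dots,1)$ gives $M(Q_{\bn'})=|c|$.
\end{proof}

\section{Factors on opposite sides of the unit circle}\label{sec:sides}

Lemma \ref{lem:blocks} concerns factors in one variable, whereas Lemma \ref{lem:measure} concerns specializations of factors in several variables. The following theorem connects the two.

\begin{thm}\label{thm:sides}
Let $K$ be a totally imaginary Galois number field and $E\subset K$ a totally real subfield. Let $P\in E[\bx^{\pm1}]$ be irreducible and non-reciprocal, and let $Q$ be an irreducible factor of $P$ over $K$. For generic $\bn$, there do not exist irreducible factors $q_1,q_2$ of $Q_\bn$ over $K$ such that all roots of $q_1$ lie outside, and all roots of $q_2$ inside, the unit circle.
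\end{thm}

The idea is to construct a polynomial that nearly vanishes at the inner roots, but not at the outer ones. With it, two independent polynomials, one evaluated at the roots of $q_1$ and the other at those of $q_2$, can be approximated by a single polynomial. The resulting loss of dimension contradicts the product formula.

\begin{proof}
Suppose that $q_1$ and $q_2$ exist. After multiplying $P$ by a unit, we may assume that its coefficients lie in $\cO_E$ and that $0\in\supp P$. Let $d>0$ be the width of $P_\bn$, so that $|\bv\cdot\bn|\leq d$ for $\bv\in\supp P$. Let $s$ be the largest norm of an element of $\supp P$, and let $C_0$ be as in Lemma \ref{lem:gap}.

We set $D=[K:\Q]$ and $A=4kD+3k+2$. We choose $j_0\geq 1$ with $(3/2)^{j_0}>(2j_0+2)^{k+1}$, set $\tau=(j_0+1)A$, and choose a rational $\eta\in(0,1)$ with
\begin{equation}\label{eq:eta}
\log(3\eta)+2\tau C_0<0.
\end{equation}
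Let $J$ be a large integer, to be fixed later independently of $\bn$. The constants $C_1,C_2,\dots$ are computable and depend on neither $J$ nor $\bn$. We put $R=s(A+2J)$ and
\[ \Phi_j=\{\bv\in\Z^k;\ |\bv|\leq jR,\ |\bv\cdot\bn|\leq jAd\}\qquad(j\geq1). \]

\subsubsection*{Separating the roots}
Put $c=\|P\|_1^2$ and
\[ \chi=(P^\vee)^A,\qquad Z=\chi\,(1-PP^\vee/c)^J. \]
Then $\chi=PY+Z$ for a polynomial $Y$ whose exponents have norm at most $R-s$. Since $P$ is real, $y=PP^\vee/c=|P|^2/c$ lies in $[0,1]$ on the unit torus, and there
\[ |Z|=(cy)^{A/2}(1-y)^J\leq C_1J^{-A/2}. \]
The exponents of $Z$ have norm at most $R$. Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Z}
\|Z\|_1\leq C_2J^{(k-A)/2}.
\end{equation}

Let $Y_+$ be the sum of the terms of $Y$ with $\bv\cdot\bn\geq0$, and let $Z_+$ be the sum of the terms of $Z$ with $\bv\cdot\bn>Ad$. Define $G=PY_++Z_+$. Then
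\[ \chi-G=P(Y-Y_+)+(Z-Z_+). \]
The definition of $G$ shows that it has no term with $\bv\cdot\bn<-d$. The last identity shows that it has no term with $\bv\cdot\bn>Ad$. So both $G$ and $\chi$ have support in $\Phi_1$. At a root $\xi$ of $P_\bn$, the two formulas give
\begin{equation}\label{eq:separate}
\begin{aligned}
|G_\bn(\xi)|&\leq\|Z\|_1&&\text{if }|\xi|<1,\\
|(\chi-G)_\bn(\xi)|&\leq\|Z\|_1|\xi|^{Ad}&&\text{if }|\xi|>1.
\end{aligned}
\end{equation}

\subsubsection*{Choosing the support}
For a finite set $\Phi\subset\Z^k$, let $r(\Phi)$ be the dimension of the span of the monomials $\bx^\bv$, $\bv\in\Phi$, in $K[\bx^{\pm1}]/(Q)$. The function $r$ is monotone, subadditive, and invariant under translations, and $r(\Phi_1)\geq1$.

Cut $[-jR,jR]^k\times[-jAd,jAd]$ into $(2j)^{k+1}$ congruent boxes. If $(\bv,\bv\cdot\bn)$ and $(\bv',\bv'\cdot\bn)$ lie in the same box, then $\bv-\bv'\in\Phi_1$. Hence $r(\Phi_j)\leq(2j)^{k+1}r(\Phi_1)$. By the choice of $j_0$, there is $j\leq j_0$ with
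\begin{equation}\label{eq:rank}
r(\Phi_{j+1})\leq\tfrac32r,\qquad\text{where }r=r(\Phi_j).
\end{equation}
Choose $\Psi\subset\Phi_j$ with $r$ elements whose monomials are linearly independent modulo $Q$. Fix a $\Z$-basis of $\cO_K$ and put $H=J^{2kD}$. Let $\mathcal V$ be the set of polynomials with support in $\Psi$ whose coefficients have coordinates in $\{0,\dots,H-1\}$ in this basis. Then $|\mathcal V|=H^{Dr}$, and $\|\sigma V\|_1\leq C_3HJ^k$ for all $V\in\mathcal V$ and $\sigma\in\Gal(K/\Q)$.

\subsubsection*{The box principle}
Let $\Sigma\subset\Gal(K/\Q)$ contain the identity and exactly one member of each pair of complex conjugate embeddings of $K$. For $\sigma\in\Sigma$, we give the complex-valued functions on the set of roots of $\sigma(q_1q_2)$ the norm
\[ \|\varphi\|=\max_\xi\frac{|\varphi(\xi)|}{\max\{|\xi|,|\xi|^{-1}\}^{\tau d}}. \]
To $(V_1,V_2)\in\mathcal V^2$ we attach the function $\varphi_\sigma$ that equals $\sigma(\chi V_i)_\bn$ on the roots of $\sigma q_i$ ($i=1,2$). It depends additively on $(V_1,V_2)$ and lies in a fixed complex subspace of dimension at most $2r$. As $\chi V_i$ has support in $\Phi_{j+1}$, we have $\|\varphi_\sigma\|\leq C_4HJ^k$.

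For the identity, we can save dimension. The polynomial $W=GV_1+(\chi-G)V_2$ has support in $\Phi_{j+1}$. Let $\varphi'$ be the restriction of $W_\bn$ to the roots of $q_1q_2$. It depends only on $W$ modulo $Q$, so by \eqref{eq:rank} it lies in a fixed complex subspace of dimension at most $\frac32r$. We have
\[ W-\chi V_1=(\chi-G)(V_2-V_1)\quad\text{and}\quad W-\chi V_2=G(V_1-V_2). \]
We use the first identity at the roots of $q_1$ and the second one at the roots of $q_2$. Together with \eqref{eq:Z} and \eqref{eq:separate}, they give
\[ \|\varphi'-\varphi_{\mathrm{id}}\|\leq C_5J^{(k-A)/2}HJ^k=C_5/J. \]
We take $J\geq C_5/\eta$.

The tuple formed by $\varphi'$ and the $\varphi_\sigma$ with $\sigma\neq\mathrm{id}$ lies in a real vector space of dimension at most
\[ 3r+4r(D/2-1)=(2D-1)r. \]
We give this space the maximum of the above norms. In a real normed space of dimension $m$, a ball of radius $\lambda\geq\eta$ is covered by at most $(5\lambda/\eta)^m$ sets of diameter at most $\eta$. So our tuples fall into at most $(C_6HJ^k)^{(2D-1)r}$ such sets. If $J^k>C_6^{2D-1}$, this number is less than $H^{2Dr}=|\mathcal V^2|$. We now fix $J$ accordingly.

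Subtracting two distinct pairs whose tuples lie in the same set, we obtain a non-zero pair, again denoted by $(V_1,V_2)$, with $\|\varphi_\sigma\|\leq3\eta$ for all $\sigma\in\Sigma$.

\subsubsection*{The product formula}
Choose $i$ with $V_i\neq0$, let $\xi$ be a root of $q_i$, and put $z=(\chi V_i)_\bn(\xi)$. At every place $\nu$ of $K(\xi)$, we have
\[ |z|_\nu\leq c_\nu\max\{|\xi|_\nu,|\xi|_\nu^{-1}\}^{\tau d}. \]
Here $c_\nu=3\eta$ at the infinite places, by the above, and $c_\nu=1$ at the finite ones, since $\chi V_i$ has integral coefficients. If $z\neq0$, then the product formula and Lemma \ref{lem:gap} give
\[ 0\leq\log(3\eta)+2\tau d\,h(\xi)\leq\log(3\eta)+2\tau C_0, \]
contrary to \eqref{eq:eta}. So $\xi$ is a common root of $Q_\bn$ and $(\chi V_i)_\bn$. It is not a root of unity, as $|\xi|\neq1$.

But $Q$ does not divide $V_i$, by the choice of $\Psi$. Nor does it divide $\chi$, since $P$ and $P^\vee$ are coprime. The exponents of $V_i$ have norm at most $j_0R$, and its coefficients have coordinates of absolute value less than $H$. So $\chi V_i$ lies in a computable finite set of polynomials coprime to $Q$ that does not depend on $\bn$. For generic $\bn$, this contradicts Theorem \ref{thm:BZ}.
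\end{proof}

\section{The degree bound}

We now combine the results of the last two sections.

\begin{thm}\label{thm:degree}
Let $K\subset\C$ be a Galois number field, $E\subset K$ a totally real subfield, and $T$ a positive integer. One can compute $D_0$ such that, for every $E$-admissible $\alpha$ with $M(\alpha)\in K$ and $M(\alpha)\leq T$, there is an $E$-admissible $\alpha'$ of degree at most $D_0$ with $M(\alpha')=M(\alpha)$.
\end{thm}

\begin{proof}
We may adjoin $\sqrt{-1}$ to $K$, so that $K$ is totally imaginary. Below, $\sigma$ runs over the embeddings of $E$.

Let $P$ be an irreducible non-reciprocal polynomial over $E$. Let $F$ be a rational multiple of $\prod_\sigma\sigma P$ with coprime integer coefficients, and write $F=Q_1\cdots Q_t$ with $Q_i$ irreducible over $K$. Each $Q_i$ divides some $\sigma P$. We define $\psi(P)$ to be an integer that exceeds the diameters of the supports of the $Q_i$ and the bounds for $\rho$ in the following statements:
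\begin{enumerate}[label=(\alph*)]
\item Lemma \ref{lem:generic} for $F$,
\item Theorem \ref{thm:BZ} for $(P,P^\vee)$ and for every coprime pair $(\sigma P,\sigma'P)$,
\item Lemma \ref{lem:irreducible} for $P$,
\item Lemma \ref{lem:measure} for every $Q_i$,
\item Theorem \ref{thm:sides} for every $\sigma P$ and every $Q_i$ dividing it.
\end{enumerate}
The function $\psi$ is computable, so Lemma \ref{lem:lift} provides a finite set $\mathcal P$.

Let $P\in\mathcal P$ and let $\ell$ be as in Lemma \ref{lem:irreducible}. The \emph{type} of a vector $\bn$ with $\rho(\bn)>\psi(P)$ consists of its class modulo $\ell$ and the signs of the $\bv\cdot\bn$ for $0<|\bv|\leq\psi(P)$. A sign pattern occurs if and only if a system of strict homogeneous linear inequalities is solvable, and it then occurs in every class modulo $\ell$. We can therefore compute a representative $\bn'$ of each of the finitely many types. Let $D_0$ be the largest width of $F_{\bn'}$ over all $P\in\mathcal P$ and all representatives.

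Now let $\alpha$ be as in the theorem, with minimal polynomials $f$ over $\Z$ and $p$ over $E$. Take $P$ and $\bn$ from Lemma \ref{lem:lift}, and let $\bn'$ represent the type of $\bn$. The polynomial $f$ is a constant multiple of $\prod_\sigma\sigma p$, and $F_\bn$ has coprime integer coefficients by (a). So $F_\bn$ is the product of $f$, cyclotomic polynomials, and $\pm$ a power of $x$. Hence
\[ M(\alpha)=M(F_\bn). \]

By Lemma \ref{lem:blocks}, every irreducible factor of $F_\bn$ over $K$ has its roots all inside, all on, or all outside the unit circle. By (e), each $(Q_i)_\bn$ is therefore one-sided. The vectors $\bn$ and $\bn'$ order $\supp Q_i$ in the same way. So (d) gives $M((Q_i)_{\bn'})=M((Q_i)_\bn)$ for all $i$, and thus
\[ M(F_{\bn'})=M(F_\bn). \]

It remains to identify $M(F_{\bn'})$ as the measure of an admissible number. By (c), $P_{\bn'}$ is the product of a torsion polynomial and a non-torsion polynomial $p'$ that is irreducible over $E$. Let $\alpha'$ be a root of $p'$. By (b), $\alpha'$ is not conjugate to its inverse over $E$.

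Being the norm of an irreducible polynomial, $F$ is, up to a unit, a power of a polynomial that is irreducible over $\Q$. Since $f$ is a simple factor of $F_\bn$, the exponent is $1$. So the $\sigma P$ are pairwise coprime, and by (b) so are the $\sigma p'$. It follows that $\prod_\sigma\sigma p'$ is, up to a unit, the minimal polynomial of $\alpha'$ over $\Q$. Comparing degrees gives $E\subset\Q(\alpha')$, so $\alpha'$ is $E$-admissible. As before, $M(\alpha')=M(F_{\bn'})$. Thus $M(\alpha')=M(\alpha)$, and the degree of $\alpha'$ is at most $D_0$.
\end{proof}

\section{The inverse problem}

In this last section, we derive the two algorithms. We may always assume that $\beta$ is real and at least $1$. We let $K$ be the normal closure of $\Q(\beta)$ and $T\geq\beta$ an integer. An integer polynomial of degree at most $D_0$ and measure at most $T$ has coefficients of absolute value at most $2^{D_0}T$ (Lemma 1.6.7 in \cite{BG}). Such polynomials can therefore be listed, and their measures can be computed exactly as algebraic numbers.

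\begin{thm}\label{thm:nonrec}
There is an algorithm that decides, for every algebraic number $\beta$, whether $\beta\in\cM_0$.
\end{thm}

\begin{proof}
Compute $D_0$ from Theorem \ref{thm:degree} with $E=\Q$, and test the non-reciprocal irreducible polynomials of degree at most $D_0$ and measure at most $T$.
\end{proof}

To treat reciprocal numbers, we pass to a relative norm, as in Section 7 of \cite{Dill}.

\begin{lem}\label{lem:reciprocal}
Suppose that $\beta=M(\alpha)$ is irrational, and put $L=\Q(\alpha)\cap K$.
\begin{enumerate}[label=(\roman*)]
\item If $\beta$ is totally real, then $\alpha$ is $L$-admissible.
\item If $\alpha$ is reciprocal, then $\beta=mM(\gamma)^e$ for a reciprocal $\gamma\in K$ and positive integers $m$ and $e\leq[K:\Q]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be the monic minimal polynomial of $\alpha$ over $L$. Since $K/\Q$ is Galois, $p$ is irreducible over $K$. So $f=a\prod_{\sigma:L\hookrightarrow\C}\sigma p$ is the factorization over $K$ of the minimal polynomial of $\alpha$ in $\Z[x]$, and Lemma \ref{lem:blocks} applies to each $\sigma p$.

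(i) The field $L$ is totally real. If $p$ were reciprocal, then every $\sigma p$ would be reciprocal, and by Lemma \ref{lem:blocks} all roots of $f$ would lie on the unit circle. Then $\beta=a$ would be rational.

(ii) Let $\gamma=N_{\Q(\alpha)/L}(\alpha)$ be the product of the roots of $p$. Inversion permutes the sets of roots of the $\sigma p$, so $\gamma$ is reciprocal. Let $a_0>0$ be the leading coefficient of the minimal polynomial of $\gamma$ in $\Z[x]$, and put $e=[L:\Q(\gamma)]$. By Lemma \ref{lem:blocks},
\[ \beta=a\prod_\sigma\max\{1,|\sigma\gamma|\}=\frac{a}{a_0^e}\,M(\gamma)^e. \]
For every non-archimedean absolute value $|\cdot|_\nu$ on $\bar\Q$, the Gauss lemma gives
\[ |a|_\nu^{-1}=\prod_{f(\xi)=0}\max\{1,|\xi|_\nu\}\geq\prod_\sigma\max\{1,|\sigma\gamma|_\nu\}=|a_0^e|_\nu^{-1}. \]
So $m=a/a_0^e$ is an integer.
\end{proof}

\begin{thm}\label{thm:all}
One can decide whether an algebraic number $\beta$ is exceptional. If it is not, one can decide whether $\beta\in\cM$. An exceptional $\beta$ is not totally real, it is an algebraic integer divisible by a rational integer $m\geq2$, and $|N_{\Q(\beta)/\Q}(\beta)|$ is the $[\Q(\beta):\Q]$-th power of an integer.
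\end{thm}

\begin{proof}
A rational number is not exceptional, and it lies in $\cM$ if and only if it is a positive integer. So let $\beta$ be irrational. In any representation $\beta=mM(\gamma)^e$ with $\gamma\in K$ and positive integers $m,e$, we have $1<M(\gamma)\leq\beta$. All such representations can therefore be listed, which proves the first assertion.

Suppose that $\beta$ is totally real. Compute $D_0$ from Theorem \ref{thm:degree} for each of the finitely many subfields $E$ of $K$. By Lemma \ref{lem:reciprocal}(i), $\beta\in\cM$ if and only if $\beta$ is the measure of a number whose degree is at most the largest of these bounds. This can be tested.

Suppose next that $\beta$ is neither totally real nor exceptional. If $\beta\in\cM\setminus\cM_0$, then Lemma \ref{lem:reciprocal}(ii) must hold with $m=1$. Conversely, Dubickas proved in \cite{Dubickas} that every positive integer power of an element of $\cM$ lies in $\cM$. So $\beta\in\cM$ if and only if $\beta\in\cM_0$ or $\beta=M(\gamma)^e$ for some $\gamma\in K^*$ and $e\geq1$. The first condition is decidable by Theorem \ref{thm:nonrec}, and the second one by the above list.

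Finally, let $\beta=mM(\gamma)^e$ be exceptional. Since $M(\gamma)$ is an algebraic integer, $m$ divides $\beta$. Up to sign, $M(\gamma)$ is the product of the leading coefficient $a_0$ and some conjugates of $\gamma$. In its norm from $K$ to $\Q$, all conjugates of $\gamma$ occur equally often, and their product is $\pm1$ because $\gamma$ is reciprocal. Hence $|N_{K/\Q}(M(\gamma))|=a_0^{[K:\Q]}$, and so $|N_{\Q(\beta)/\Q}(\beta)|=(ma_0^e)^{[\Q(\beta):\Q]}$.
\end{proof}

\end{document}
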